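# Speed-aware JSQ: an exponentially small optimality gap, and asymptotic optimality in every heavy-traffic regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhambay, Büke and Mukhopadhyay proved that speed-aware join-the-shortest-queue (SA-JSQ) with $n$ heterogeneous servers is optimal in distribution, on the scale $\sqrt n$, in the Halfin–Whitt regime. They left open optimality in mean and optimality in the other heavy-traffic regimes. We settle both questions. In their setting, the mean response time of SA-JSQ is within $e^{-c\sqrt n}$ of the exact optimum, and the distributional gap is $O(\log^2 n)$ jobs. SA-JSQ is asymptotically optimal at load $1-\beta n^{-\alpha}$ for every $\alpha>0$, and we identify the optimal limit laws for $\alpha>1/2$. For arbitrary speeds in a fixed interval, the gap is $O(\sqrt n\log n)$ jobs uniformly over all stable loads. This uniform bound is sharp up to the logarithm.

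## 1. Model and previous results

There are $n$ servers, each with its own infinite queue. Service times are exponential, with rates $b\ge\mu_1\ge\dots\ge\mu_n\ge a>0$. Jobs arrive as a Poisson process of rate $\Lambda$ and are routed irrevocably on arrival. Put
$$C_m=\sum_{i\le m}\mu_i,\qquad C=C_n,\qquad \delta=C-\Lambda>0 .$$
The state is $q\in\mathbb Z_+^n$. The number of jobs is $N=\sum_iq_i$, and the number of waiting jobs is $Q=\sum_i(q_i-1)^+$.

SA-JSQ routes to a fastest server among those with the shortest queue. We break remaining ties by lowest index, which does not affect the law of $(N,Q)$. The symbols $\mathbb E$ and $\mathbb P$ refer to its steady state.

A *competitor* $\pi$ is a stationary distribution of any state-dependent, possibly randomized, routing policy. This also covers history-dependent policies whose time-averaged laws are tight, because every limit point of the averaged state–action law satisfies the balance equations of such a policy. Define
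$$\mathrm{Gap}=\max_{S\in\{N,Q\}}\sup_\pi\big(\mathbb ES-\mathbb E_\pi S\big),\qquad 
\mathrm{Gap}^*=\max_{S\in\{N,Q\}}\sup_{\pi,f}\big(\mathbb Ef(S)-\mathbb E_\pi f(S)\big),$$
where $f$ ranges over nondecreasing 1-Lipschitz functions. Thus $0\le \mathrm{Gap}\le\mathrm{Gap}^*$.

By Little's law, the mean response and waiting times of SA-JSQ exceed their optimal values by at most $\mathrm{Gap}/\Lambda$. Taking $f$ to be a ramp gives
$$\mathbb P(S>y+t)\le \mathbb P_\pi(S>y)+\mathrm{Gap}^*/t\qquad(y\in\mathbb R,\ t>0).\tag{1}$$

The *pool model* has fixed speeds $v_1>\dots>v_M$, with limiting proportions $\gamma_j>0$ and $\sum_j\gamma_jv_j=1$. *Regime $\alpha$* means $\delta\sim\beta n^{1-\alpha}$ with $\beta>0$. The Halfin–Whitt regime is $\alpha=1/2$, and nondegenerate slowdown is $\alpha=1$.

**Best previous results.**

- For identical servers, JSQ is exactly optimal [11]. For the pool model at fixed load, SA-JSQ is optimal on the scale $n$ [2, 10].
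- For the pool model with $\alpha=1/2$, Bhambay, Büke and Mukhopadhyay [1] proved that SA-JSQ asymptotically minimizes the tail probabilities of $(N-n)/\sqrt n$ and $Q/\sqrt n$. They give no rate. They pose optimality in mean and the other values of $\alpha$, especially $\alpha=1$, as open problems.
- Büke, Mukhopadhyay and Tekin [5] extended this theorem to individually heterogeneous speeds, in the same regime and on the same scale.
- Liu and Ying [9] proved vanishing waiting times for $0<\alpha<1$, with heterogeneous speeds and finite buffers. Their upper bounds do not give optimality on the scale of the fluctuations.
- For *identical* servers, the limit laws are known for $1/2<\alpha<1$ [13, 12], for $\alpha=1$ [6, 12] and for $\alpha>1$ [8].

## 2. New results

Throughout, $K$ and $c$ are positive constants that may change from line to line, and $n\ge n_0$. These quantities depend only on $a,b$ and, in Theorem 1, on $\gamma$. They never depend on the load.

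Let $F=\#\{i:\mu_i>\mu_n\}$. Our first theorem assumes, for some $\gamma>0$:

> **(P)** At least $\gamma n$ servers have speed $\mu_1$, and $\Lambda\ge C_F+\gamma n$.

The pool model satisfies (P) for large $n$ whenever the load tends to one.

**Theorem 1.** Under (P),

(a) $\mathrm{Gap}\le Kn^3e^{-c\delta}$;

(b) $\mathrm{Gap}^*\le K(1+n/\delta^2)\log^2n$.

For the second theorem, let $C(x)$ be the linear interpolation of $m\mapsto C_m$, with $C(x)=C$ for $x\ge n$. Put $d_m=\mu_m-\mu_{m+1}$, where $\mu_{n+1}=0$. For $x>0$ define
$$r_m(x)=(C_m-C(x))^+,\qquad w(x)=\sum_{m=1}^n d_m\frac{r_m(x)}{C-r_m(x)} .$$
Note that $w=0$ on $[n,\infty)$. Let $\xi$ have density
$$p(x)\propto\exp\Big(-\frac{\delta x}{C}-\frac1C\int_x^\infty w(y)\,dy\Big),\qquad x>0 .$$

**Theorem 2.** For all speeds in $[a,b]$ and all $0<\Lambda<C$,
$$\mathrm{Gap}^*\le K\sqrt n\log n .$$
If $\delta\le\sqrt n$, the Wasserstein-1 distance between $N-n$ under SA-JSQ and $\xi$ is also at most $K\sqrt n\log n$.

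**Corollary 3.** In the pool model, for every $\alpha>0$,
$$\mathrm{Gap}^*=o\big(n^{\max(\alpha,1/2)}\big).$$
For $\alpha<1$ we have $\mathrm{Gap}\le\exp(-\Omega(n^{1-\alpha}))$. For $\alpha>1/2$, both $(N-n)/n^\alpha$ and $Q/n^\alpha$ converge under SA-JSQ in distribution, together with their means, to the following law.

- If $1/2<\alpha<1$: the Gamma law with shape $1+v_M/v_1$ and rate $\beta$.
- If $\alpha=1$: the law on $(0,\infty)$ with density proportional to $\exp(-\beta x-\int_x^\infty\bar w)$, where
$$\bar w(x)=\sum_{j=1}^M(v_j-v_{j+1})\frac{\rho_j(x)}{1-\rho_j(x)},\qquad \rho_j(x)=\Big(\sum_{k\le j}\gamma_kv_k-\lim_n\frac{C(nx)}n\Big)^+,\qquad v_{M+1}=0.$$
- If $\alpha>1$: the exponential law with rate $\beta$.

By (1), the corollary extends the distributional optimality of [1] to every $\alpha>0$. At $\alpha=1/2$, Theorem 1 sharpens it to $O(\log^2n)$ jobs in distribution and $e^{-\Omega(\sqrt n)}$ jobs in mean.

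**Proposition 4.** Take $m$ servers of speed $1$, another $m$ servers of speed $a$, and $\Lambda=m-\sqrt m$. If $a$ is a sufficiently small constant, then $\mathrm{Gap}\ge\sqrt m$ for all large $m$.

So the uniform bound in Theorem 2 is sharp up to the logarithm, and the load condition in (P) cannot be dropped. We do not claim that our rates are sharp in each individual regime. Without (P), our bounds do not recover the Halfin–Whitt theorem of [5].

## 3. Preliminaries

Let $I$ be the number of idle servers and $Y$ the number of servers with at least two jobs. Put $q_*=\min_iq_i$ and $X=N-n=Q-I$. Let $W$, $R$ and $Z$ be the total speeds of the servers with zero jobs, exactly one job and at least two jobs. Write $I_m$ and $R_m$ for $I$ and $R$ restricted to servers $1,\dots,m$. Then
$$W+R+Z=C,\qquad W=\sum_m d_mI_m,\qquad \sum_md_m\le b .$$

Call position $l$ at server $i$ the *slot* $(l-1)n+i$. SA-JSQ always fills the lowest empty slot.

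Write $\mathcal G$ for the generator of the policy under discussion. We use two standard facts.

- If the jumps of $h$ out of $q$ are bounded by a $\pi$-integrable function of $q$, then $\mathbb E_\pi\mathcal Gh=0$. This follows by truncating $h$ and using dominated convergence.
- For an ergodic chain, if $h,h_1,h_2\ge0$ and $\mathcal Gh\le-h_1+h_2$, then $\mathbb Eh_1\le\mathbb Eh_2$. This follows from Dynkin's formula.

**Lemma 5.** Every competitor satisfies $\mathbb E_\pi W=\delta$, $\mathbb E_\pi I\le\delta/a$, and $\mathbb P_\pi(N=k)\le\delta/C$ for all $k$.

*Proof.* Flow balance gives
$$\Lambda\mathbb P_\pi(N=k-1)=\mathbb E_\pi[C-W;\,N=k].\tag{2}$$
Summing over $k$ gives $\mathbb E_\pi W=\delta$, and $W\ge aI$. Also, (2) implies $C\mathbb P_\pi(N=k)\le C\mathbb P_\pi(N=k-1)+\mathbb E_\pi[W;N=k]$. Iterating gives the last claim. ∎

**Lemma 6.** Under SA-JSQ:

(i) the chain is positive recurrent, and $\mathbb EN^2\le Kn^4/\delta^2$;

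(ii) if $C_m<\Lambda$, then $\mathbb EI_m\le C_m/(\Lambda-C_m)$;

(iii) $\mathbb EQ$ is nondecreasing in $\Lambda$.

*Proof.* (i) Let $\rho=\Lambda/C$ and $z=\rho^{-1/2}$. Since $\Lambda z^{q_*}\le\rho\sum_i\mu_iz^{q_i}$,
$$\mathcal G\sum_iz^{q_i}\le(1-1/z)\Big[W-(1-\sqrt\rho)\sum_i\mu_iz^{q_i}\Big].$$
Foster's criterion gives positive recurrence. Then $\mathbb E\sum_i\mu_iz^{q_i}\le\delta/(1-\sqrt\rho)\le2C$. Now use $\log z\ge\delta/(2C)$ and $N^2\le n\sum_i q_i^2$.

(ii) The test function $I_m(I_m+1)/2$ gives $\Lambda\mathbb EI_m=\mathbb E[R_m(I_m+1)]\le C_m(\mathbb EI_m+1)$.

(iii) Use common service clocks and nested arrival streams. Inclusion between the two sets of occupied slots is preserved. Indeed, the lowest empty slot of the smaller system is either occupied in the larger one or is its lowest empty slot. ∎

For an integer $1\le L\le n$, define
$$\mathcal B=\{I=0,\ Y\ge L\},\qquad \mathcal O=\{\text{some slot above }n+L\text{ is occupied}\},\qquad \varepsilon_L=\mathbb E[n^2+N;\ \mathcal B\cup\mathcal O].$$

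**Lemma 7.** Let $\delta'=\min(\delta,aL/4)$. If $\delta'L\ge8bC/a$, then $\varepsilon_L\le Kn^3e^{-\delta'L/(32C)}$.

*Proof.* Put
$$\ell=\frac{aL}{4b},\qquad \tau_l=(1-l/\ell)^+,\qquad V=Y-\sum_{0\le l<I}\tau_l,\qquad \eta=\frac{\delta'}{8C}.$$
Consider the following idealized jumps of $V$: up by $\tau_{(I-1)^+}$ at rate $\Lambda$, down by $\tau_I$ at rate $R$, and down by $1$ at rate $Z$. Let $\mathcal G^\circ$ be the corresponding operator.

The true jumps differ in two ways. Arrivals do not change $V$ when $Y=n$. Departures from queues of length at least three, whose total rate we call $Z_3$, do not change $V$ either. Hence
$$\mathcal Ge^{\eta V}-\mathcal G^\circ e^{\eta V}=Z_3e^{\eta V}(1-e^{-\eta})-\Lambda1_{\{Y=n\}}e^{\eta n}(e^\eta-1).$$
The test function $\sum_i(q_i-2)^+$ gives $\mathbb EZ_3=\Lambda\mathbb P(Y=n)$. Since $V\le n$, it follows that $\mathbb E\mathcal G^\circ e^{\eta V}\ge0$. This cancellation follows Braverman [3].

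We have $\Lambda-R=W+Z-\delta$ and $\tau_IW\le b\ell(1-\tau_I)$. Therefore
$$\mathcal G^\circ V\le\Lambda/\ell-\tau_I\delta-(1-\tau_I)(Z-b\ell).$$
By hypothesis $\Lambda/\ell\le\delta'/2$. On $\{V\ge L/2\}$ we have $Z-b\ell\ge aL/4$, so $\mathcal G^\circ V\le-\delta'/2$. The jumps have size at most $1$ and total rate at most $2C$. Thus on this event
$$\mathcal G^\circ e^{\eta V}\le(-\eta\delta'/2+2C\eta^2)e^{\eta V}=-\tfrac14\eta\delta'e^{\eta V}.$$
Elsewhere $\mathcal G^\circ e^{\eta V}\le2C\eta e^{\eta L/2}$. Since $V\ge L$ on $\mathcal B$,
$$\mathbb P(\mathcal B)\le(8C/\delta')e^{-\eta L/2}\le ne^{-\eta L/2}.$$

A job enters a slot above $n+L$ only if it arrives in $\mathcal B$. On $\mathcal O$, the number of such occupied slots falls at rate at least $a$. So $a\mathbb P(\mathcal O)\le\Lambda\mathbb P(\mathcal B)$. The hypothesis forces $\delta\ge8b$, so $\mathbb EN^2\le Kn^4$. The Cauchy–Schwarz inequality finishes the proof. ∎

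## 4. Proof of Theorem 1(a)

We relax the control problem by discarding jobs that arrive in $\mathcal B$, at a price no larger than the cost of admitting them. We then show that SA-JSQ is *exactly* optimal in the relaxed problem.

Fix $S\in\{N,Q\}$. Let $\kappa=1/b$ if $S=N$, and $\kappa=0$ if $S=Q$. Set
$$L=\Big\lfloor n\min\Big(\gamma,\frac{a^3\gamma^2}{5b^5}\Big)\Big\rfloor,\qquad T=\frac{5bL}{a^2},\qquad A=\frac{bT}{\gamma n},\qquad A'=\frac{bA}{\gamma n}.$$
Then $L\ge\sqrt n$ and $\Lambda A'\le a/b$. Define $\psi(0)=0$ and $\psi(l+1)-\psi(l)=(1-l/L)^+/a$. Thus $\psi(1)=1/a$ and $\psi\le L/a$.

With $\nu=\Lambda+C$, define operators $\mathcal A$ and $\mathcal P$ by
$$\mathcal Ah(q)=\begin{cases}h(q)+\kappa,&q\in\mathcal B,\\ \min_jh(q+e_j),&q\notin\mathcal B,\end{cases}\qquad 
\nu\mathcal Ph(q)=S(q)+\Lambda\mathcal Ah(q)+\sum_j\mu_jh((q-e_j)^+).$$

Write $\Delta_ih(q)=h(q+e_i)-h(q)$. Let $q^{ik}$ be $q$ with coordinates $i$ and $k$ exchanged. Let $J=J_k(q)$ be the number of idle servers strictly faster than server $k$. Let $\mathcal H$ be the class of functions satisfying the following, for all $q$ and all $i\ne k$.

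- **(H1)** $\Delta_ih(q)\ge\kappa$.
- **(H2)** If $\mu_k\ge\mu_i$ and $q_k\le q_i$, then $h(q+e_k)\le h(q+e_i)$.
- **(H3)** If $\mu_k\ge\mu_i$ and $q_k\ge q_i$, then $h(q)\le h(q^{ik})$.
- **(H4)** $\Delta_ih(q)\le T+(q_i-1)/a$.
- **(H5)** If $q_i=0$ and $Y<L$, then $\Delta_ih(q)\le T-\psi(I)$.
- **(H6)** If $\mu_i>\mu_k$ and $q_k=q_i=0$, then $h(q+e_k)-h(q+e_i)\le AJ$.
- **(H7)** If $\mu_i>\mu_k$ and $q_k=0<q_i$, then $h(q+e_k)-h(q+e_i)\le A'J(J+1)/2$.

Properties (H2) and (H3) are the classical inequalities of Hordijk and Koole [7]. They do not compare a slow idle server with a fast busy one. That comparison is (H7), whose right side vanishes when $k$ is a fastest idle server.

Every $h\in\mathcal H$ satisfies
$$\mathcal Ah(q)\le h(q+e_j)\quad\text{for all }q,j,\tag{3}$$
$$\mathcal Ah(q)=h(q+e_k)\quad\text{if }q\notin\mathcal B\text{ and }k\text{ is any fastest server among the shortest queues}.\tag{4}$$
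Inequality (3) follows from (H1). For (4), suppose first that $I>0$. Then $J_k=0$, so (H2) and (H7) cover every alternative server. If $I=0$, then $Y<L\le\gamma n$. Hence $\mu_k=\mu_1$ and $q_k=1$, and (H2) covers every alternative.

**Lemma 8.** $\mathcal P$ maps $\mathcal H$ into itself.

*Proof.* Each property concerns a difference of two values. The corresponding difference for $\nu\mathcal Ph$ consists of a cost term, an arrival term with weight $\Lambda$, and service terms with weights $\mu_j$. The weights sum to $\nu$.

**(H1).** The cost term is at least $b\kappa$. If $q+e_i\in\mathcal B$, the arrival term is at least $\kappa$ by (3). Otherwise $\mathcal Ah(q+e_i)=h(q+e_i+e_j)$ for some $j$, and the arrival term is at least $\Delta_ih(q+e_j)\ge\kappa$. Every service term is at least $\kappa$, except that term $i$ vanishes if $q_i=0$. The total is at least $b\kappa+(\nu-\mu_i)\kappa\ge\nu\kappa$.

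**(H2).** Put $x=q+e_k$ and $y=q+e_i$. Then $S(x)\le S(y)$.

If $y\in\mathcal B$, then $x\in\mathcal B$, and (H2) handles the arrival term. Otherwise $\mathcal Ah(y)=h(y+e_j)$ for some $j$. If $j=k$, this equals $h(x+e_i)$. If $j\neq k$, it is at least $h(x+e_j)$ by (H2). In both cases (3) gives $\mathcal Ah(x)\le\mathcal Ah(y)$.

Service terms other than $i$ and $k$ are nonpositive by (H2). For the remaining two, display only the coordinates $(q_k,q_i)=(u,v)$ and write $u^-=(u-1)^+$. If $u<v$, both terms are nonpositive by (H1) and (H2). If $u=v$, their weighted sum is
$$(\mu_k-\mu_i)\,[h(u,u)-h(u^-,u+1)]+\mu_i\,[h(u+1,u^-)-h(u^-,u+1)],$$
which is nonpositive by (H1)–(H3).

**(H3).** We may assume $u=q_k>q_i=v$. Both $S$ and $\mathcal B$ are symmetric, so the cost term vanishes and (H3) handles arrivals in $\mathcal B$. Outside $\mathcal B$, use $h(q+e_j)\le h((q+e_j)^{ik})$, which holds for every $j$.

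Service terms other than $i$ and $k$ are nonpositive. The remaining two contribute
$$\mu_kh(u-1,v)+\mu_ih(u,v^-)-\mu_kh(v^-,u)-\mu_ih(v,u-1).$$
By (H3) this is at most $(\mu_k-\mu_i)[h(v,u-1)-h(v^-,u)]$, which is nonpositive by (H1) or (H2).

**(H5).** Put $u=T-\psi(I)$. The cost term is at most $1$. By (4), $\mathcal Ah(q)=h(q+e_j)$ for an idle server $j$. The arrival term is at most $T-\psi(I-1)$, for the following reasons.

- If $j\ne i$, it is at most $\Delta_ih(q+e_j)$, and (H5) applies.
- If $j=i$ and $I\ge2$, it is at most $\Delta_lh(q+e_i)$ for another idle server $l$, and (H5) applies.
- If $I=1$, it is at most $\Delta_ih(q+e_i)\le T$, by (H4).

Service term $i$ is zero. Service terms with $q_j=1$ are at most $T-\psi(I+1)$, and all others are at most $u$. Since $\Lambda-R\le b(I+Y)\le2bL$ when $I<L$, the total exceeds $\nu u$ by at most
$$1+\Lambda[\psi(I)-\psi(I-1)]-R[\psi(I+1)-\psi(I)]-au\le1+\frac{\Lambda}{aL}+\frac{2bL}a-(aT-L)\le0 .$$

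**(H4).** If $q_i=0$ and $Y<L$, this follows from (H5), just proved. Assume therefore that $q_i\ge1$ or $Y\ge L$, and put $u=T+(q_i-1)/a$. We claim that the arrival term is at most $u$.

If $q\in\mathcal B$, it equals $\Delta_ih(q)\le u$. Otherwise $\mathcal Ah(q)=h(q+e_j)$ for some $j$, and there are three cases.

- If $j\ne i$, the term is at most $\Delta_ih(q+e_j)\le u$.
- If $j=i$ and $q+e_i\in\mathcal B$, it equals $\kappa\le u$.
- If $j=i$ and $q+e_i\notin\mathcal B$, let $l$ be a shortest queue of $q+e_i$. Its length is at most $1$, and it is $0$ if $Y\ge L$. So its length is at most $q_i$, and the term is at most $\Delta_lh(q+e_i)\le u$.

Service term $i$ is at most $u-1/a$, and the others are at most $u$. The total is at most $1+\nu u-\mu_i/a\le\nu u$.

**(H6) and (H7).** Again put $x=q+e_k$ and $y=q+e_i$. Server $k$ is idle in $y$, so $y\notin\mathcal B$.

If $k$ is a fastest idle server of $y$, then (3) and (4) give
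$$\mathcal Ah(y)=h(y+e_k)=h(x+e_i)\ge\mathcal Ah(x).$$
Otherwise $\mathcal Ah(y)=h(y+e_j)$ for an idle server $j\ne i$ strictly faster than $k$, while $\mathcal Ah(x)\le h(x+e_j)$. In both cases the arrival term is at most the claimed bound with $J$ replaced by $(J-1)^+$.

A service at $j\ne i,k$ raises $J$ by at most one, and only if $\mu_j>\mu_k$. These servers have total speed at most $C_F\le\Lambda-\gamma n$.

In (H6), the cost term is zero and service term $k$ is nonpositive. Service term $i$ is $\Delta_kh(q)\le T$. The total exceeds $\nu AJ$ by at most $-\Lambda A+C_FA+bT\le0$.

In (H7), put $u=A'J(J+1)/2$. Service term $k$ is $-\Delta_ih(q)\le-\kappa$. The cost term is $0$ if $S=N$ and $-1$ if $S=Q$. In both cases these two terms together contribute at most $-a/b$. Service term $i$ is at most $u$ if $q_i\ge2$. If $q_i=1$, it is at most $A(J+1)$ by (H6). Since $C_FA'+bA\le\Lambda A'$, the total exceeds $\nu u$ by at most
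$$-\frac ab-\Lambda A'J+(C_FA'+bA)(J+1)\le-\frac ab+\Lambda A'\le0.\qquad ∎$$

Now let $h_0=\kappa N$, which lies in $\mathcal H$, and let $h_{t+1}=\mathcal Ph_t$. Each $h_t$ lies in $\mathcal H$ and has at most linear growth. By (H1) and (H4),
$$h_t(0)\le h_t(q)\le h_t(0)+TN+N^2/a .$$
By (3), every policy satisfies $\nu(h_{t+1}-h_t)\le S+\mathcal Gh_t$. By (4) and (H4), SA-JSQ satisfies
$$\nu(h_{t+1}-h_t)\ge S+\mathcal Gh_t-\Lambda(T+q_*/a)1_{\mathcal B},$$
and $\Lambda(T+q_*/a)\le K(n^2+N)$.

We may assume $\mathbb E_\pi N<\infty$, since otherwise $\mathbb E_\pi S=\infty$. Taking expectations and telescoping gives
$$\nu\big(h_t(0)-\kappa\mathbb E_\pi N\big)\le t\,\mathbb E_\pi S,\qquad t\,(\mathbb ES-K\varepsilon_L)\le\nu\big(h_t(0)+\mathbb E[TN+N^2/a]\big).$$
Dividing by $t$ and letting $t\to\infty$ yields $\mathbb ES-\mathbb E_\pi S\le K\varepsilon_L$.

Here $L\ge cn$ and $\delta'\ge c\delta$. So Lemma 7 proves Theorem 1(a) once $\delta$ exceeds a constant. For bounded $\delta$ the claim follows from Theorem 2, which is proved independently in Section 6. ∎

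## 5. Proof of Theorem 1(b)

Take $L=\lceil K_1(\sqrt n+n/\delta)\log n\rceil$ with $K_1$ a large constant. If $L>\min(\gamma n/2,\Lambda/(8b))$, then $\delta\le K\log n$ and Theorem 2 gives the claim. So assume the reverse inequality. Lemma 7 then gives $\varepsilon_L\le1$.

**A lower bound.** We use a truncated version of the free-server system of [1]. It is a finite chain on pairs $(I,Y)$ with $I\ge0$ and $0\le Y\le\min(L,n-I)$, and it moves as follows.

- An arrival lowers $I$ by one if $I>0$. Otherwise it replaces $Y$ by $\min(Y+1,L)$.
- Clock $j$ rings at rate $\mu_j$. It lowers $Y$ by one if $j\le Y$, and raises $I$ by one if $Y<j\le n-I$.

Put $\tilde N=n-I+Y$ and $\tilde Q=Y$ for this chain.

Couple the chain to any competitor using common arrivals and common potential departures of rate $C$. Give each potential departure a uniform mark $u\in(0,C)$. Let $N$, $Q$, $\tilde N$ and $\tilde Q$ fall when $u$ is below $C-W$, $Z$, $C(\tilde N-\tilde Q)$ and $C(\tilde Q)$, respectively.

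The inequalities $\tilde N\le N$ and $\tilde Q\le Q$ survive departures, because $C-W\le C(N-Q)$ and $Z\le C(Q)$. They also survive arrivals: if $\tilde Q=Q$ and $\tilde Q$ rises, then $N-Q\ge\tilde N-\tilde Q=n$, so $Q$ rises too. Starting the auxiliary chain empty, we get $\tilde S\le_{\rm st}S$ in steady state for every competitor, including SA-JSQ. Hence
$$\mathrm{Gap}^*\le\max_{S\in\{N,Q\}}(\mathbb ES-\mathbb E\tilde S).\tag{5}$$

**Lemma 9.** Run two copies of the auxiliary chain with common clocks, from states that differ by one in one coordinate. Their expected merging time is at most $T'=KL^2/n$.

*Proof.* Let $(I,Y)$ be the copy with fewer jobs. Before merging, the other copy is either $(I-1,Y)$, which we call type 0, or $(I,Y+1)$, which we call type 1.

In type 0, clock $n-I+1$ merges the copies, and an arrival at $I=1$ produces type 1 or merges them. In type 1, clock $Y+1$ raises $I$ and produces type 0, and an arrival at $I=0$ may merge them. All other events preserve the type.

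Let $\ell=\lfloor\Lambda/(8bL)\rfloor$, so that $1\le\ell\le\sqrt n/8$. For $I\le2\ell$, type-preserving increases of $I$ occur at rate at least
$$\Lambda-b(I+L)\ge\Lambda\big(1-\tfrac1{4\ell}\big).\tag{6}$$
Define
$$\psi_1(i)=\frac2\Lambda\sum_{l=1}^i\min\{l,(2\ell-l)^+\},\qquad \psi_0(i)=\psi_1(i)+\frac8{a\ell}\sum_{l=0}^{i-1}(1-l/\ell)^+ .$$
Both functions are bounded by $K$. Consider the function equal to $T'-\psi_k(I)$ in type $k$, and to zero after merging. It is nonnegative for large $T'$.

In type 1, (6) shows that the type-preserving moves give $\psi_1(I)$ a drift of at least $3/2$ when $I<\ell$, and at least $-5/2$ otherwise. The change of type occurs at rate at least $a$. It never increases our function, and it decreases it by at least $4/a$ when $I\ge\ell$. So the drift is at most $-1$.

In type 0, the first differences of $\psi_0$ lie in $[0,K/\ell]$ and vanish beyond $2\ell$, and its second differences are $O(\ell^{-2})$. Also $\psi_0(0)=\psi_1(0)$. By (6) the drift is at most $Kn/\ell^2-a(T'-K)$. This is at most $-1$ for a suitable $T'=O(n/\ell^2)=O(L^2/n)$. Dynkin's formula completes the proof. ∎

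Let $H$ solve the Poisson equation $\tilde{\mathcal G}H=\mathbb E\tilde S-\tilde S$ of the auxiliary chain. In the coupling of Lemma 9 the two values of $\tilde S$ differ by at most one. So the first differences of $H$ are bounded in absolute value by $T'\le Kn$.

Apply the SA-JSQ generator to $H(I,\min(Y,L))$. The result is always at most $2CT'$ in absolute value.

Outside $\mathcal O$ we have $Q=Y\le L$, and all waiting jobs are at servers of speed $\mu_1$. The transitions then agree with those of the auxiliary chain, with one exception: the rate of $I\to I+1$ is smaller by $W-(C-C_{n-I})$. This quantity lies between $0$ and $W-\mu_nI\le bI_F$. Taking expectations,
$$\mathbb ES-\mathbb E\tilde S\le bT'\,\mathbb EI_F+K\varepsilon_L .$$
By Lemma 6(ii) and (P), $\mathbb EI_F\le b/\gamma$. Together with (5), this proves Theorem 1(b). ∎

## 6. Proof of Theorem 2

Until Section 6.4, assume $\delta\le\sqrt n$, and put $s=\lceil\sqrt n\rceil$.

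The idea is that, given $X=x$, the count $I_m$ behaves at best like an M/M/1 queue with load $r_m(x)/C$, and SA-JSQ attains this for all $m$ simultaneously. For identical servers, this averaging idea is due to Gupta and Walton [6]; see also You [12]. We quantify it by Stein's generator method, as in [4].

### 6.1 State-space collapse under SA-JSQ

Let $U$ be the highest occupied slot minus $N$, with $U=0$ in the empty state. The number of empty slots among $1,\dots,N$ equals the number of occupied slots above $N$. So at most $U$ of the first $N$ slots are empty.

**Lemma 10.** Under SA-JSQ:

(i) $\mathbb EI^2\le K\delta s$ and $\mathbb EI^3\le K\delta s^2$;

(ii) $\mathbb E[U(I+1);\,N\le70n]\le K\delta s\log n$;

(iii) $\mathbb E[NW;\,N\ge64n]\le K\delta$.

*Proof.* (i) Flow balance for $I$ gives $\Lambda\mathbb E[I(I-1)]=\mathbb E[RI(I+1)]$. Since $R\le C-aI$, we get $a\mathbb EI^3\le\delta\mathbb EI^2+2C\mathbb EI$. The inequality $\delta I^2\le aI^3/2+\delta^2I/(2a)$ and Lemma 5 now bound $\mathbb EI^3$. Finally, $(\mathbb EI^2)^2\le\mathbb EI\,\mathbb EI^3$.

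(ii) Let $\theta=c/\sqrt n$ and $\sigma=\theta+1/n$, and define
$$\Phi=e^{-\sigma N}\sum_{j\text{ occupied}}e^{\theta j}.$$
An arrival takes a slot numbered at most $N+1$, so it changes $\Phi$ to at most $e^{-\sigma}\Phi+e^{-N/n}$. A departure removes the top occupied slot of its server. These top slots carry at least a fraction $1-e^{-\theta n}\ge1/2$ of $\Phi$. Therefore, for small $c$,
$$\mathcal G\Phi\le(\delta\sigma+2C\sigma^2-a/2)\Phi+\Lambda e^{-N/n}\le-\tfrac a4\Phi+\Lambda e^{-N/n}.$$
Lemma 5 gives $\mathbb Ee^{-N/n}\le K\delta$. Since $e^{\theta U-N/n}\le\Phi+1_{\{N=0\}}$,
$$\mathbb Ee^{\theta U-N/n}\le Kn\delta.\tag{7}$$
By Lemma 5, the part of (ii) where $U\le8\theta^{-1}\log n$ is at most $K\delta s\log n$. On the remaining part, $U\le2\theta^{-1}n^{-4}e^{\theta U}$, so (7) bounds its contribution by $K\delta$.

(iii) Let $z=n^{1/8}$, $\Sigma=\sum_iz^{-q_i}$ and $\Psi=z^{N/(2n)}\Sigma$. An arrival lowers $\Sigma$ by at least $z^{-q_*}/2$. A departure at $i$ raises it by at most $z^{1-q_i}$. Also $\Lambda(z^{1/(2n)}-1)\le K\log n$. Hence
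$$\mathcal G\Psi\le z^{N/(2n)}\big(Kz\Sigma-\tfrac12\Lambda z^{-q_*}\big).$$
Let $n'=\#\{i:q_i\le q_*+1\}$.

If $n'\le n^{3/4}$, then $\Sigma\le2n^{3/4}z^{-q_*}$, and so $Kz\Sigma\le\Lambda z^{-q_*}/4$.

Suppose instead that $n'>n^{3/4}$. Each of these $n'$ servers has at least $N/n-q_*-2$ empty slots among the first $N$. So $N/n-q_*\le2+Un^{-3/4}$. For large $n$ this gives $z^{N/(2n)-q_*}\le z^2e^{\theta U-N/n}$.

Since $\Sigma\le nz^{-q_*}$, in both cases
$$\mathcal G\Psi\le-\tfrac14\Lambda z^{N/(2n)-q_*}+Knz^3e^{\theta U-N/n}.$$
By (7), $\mathbb E[n^{N/(16n)};\,I\ge1]\le Kn^2\delta$. On $\{N\ge64n\}$ we have $NW\le Kn^{-2}n^{N/(16n)}1_{\{I\ge1\}}$, which proves (iii). ∎

### 6.2 Averaging the idle servers

For $X\ge1$, put $\Xi_m=(C-r_m(X))I_m-r_m(X)$.

**Lemma 11.** Let $\varphi:\mathbb Z\to[0,1]$ vanish outside $[s,65n]$. Suppose its first and second differences are bounded in absolute value by $1/s$ and $1/s^2$. Then, for every $m$ and every competitor,
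$$\mathbb E_\pi[\varphi(X)\Xi_m]\ge-K\delta s,\qquad\text{while}\qquad \mathbb E[\varphi(X)\Xi_m]\le K\delta s\log n .$$

*Proof.* Let $\chi(i)=\sum_{l=1}^ie(l)$, where $0\le e(l)\le l$ will be chosen below. Under any policy,
$$\mathcal G\chi(I_m)\ge R_me(I_m+1)-\Lambda e(I_m),\tag{8}$$
with equality under SA-JSQ. The product rule gives $\mathcal G(\varphi\chi)=\varphi\mathcal G\chi+\chi\mathcal G\varphi+\Gamma$, where $\Gamma$ is the sum over transitions of the rate times the product of the two jumps. Since $X$ has drift $W-\delta$,
$$|\mathcal G\varphi|\le K(1+I/s),\qquad|\Gamma|\le Ks(I+1)1_{\{N\le70n\}}.$$
By Lemma 5, $\mathbb E_\pi|\Gamma|\le K\delta s$.

*Lower bound.* Take $e(l)=\min\{l,(2s-l)^+\}$. Then $\chi(I_m)\le\min(sI,s^2)$, so $|\chi\mathcal G\varphi|\le KsI$. Hence $|\mathbb E_\pi[\varphi\mathcal G\chi]|\le K\delta s$.

At most $I+Q=X+2I$ servers do not hold exactly one job. Thus $R_m\ge r-2bI$, where $r=r_m(X)$. By (8),
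$$\mathcal G\chi\ge-(C-r)e(I_m)+r\,[e(I_m+1)-e(I_m)]-2bsI\ge-\Xi_m-2C1_{\{I_m\ge s\}}-2bsI .$$
The right side is at least $-\Xi_m-KsI$. Multiplying by $\varphi$ and taking expectations proves the first claim.

*Upper bound.* Take $e(l)=l$. Lemma 10(i) gives $\mathbb E|\chi\mathcal G\varphi|\le K\delta s$, so $|\mathbb E[\varphi\mathcal G\chi]|\le K\delta s$. Equality in (8) reads
$$\mathcal G\chi=-\Xi_m+(R_m-r)(I_m+1)+\delta I_m .$$
If a server $i\le X$ holds exactly one job, then slot $n+i\le N$ is empty. There are at most $U$ such servers, so $R_m\le r+bU$. Lemmas 5 and 10(ii) now give the second claim. ∎

### 6.3 Stein's equation

Let $f$ be nondecreasing and 1-Lipschitz. Put $\bar f=\mathbb Ef(\xi)$ and $D=C/\delta$. Set $g=0$ on $(-\infty,0]$, and for $x>0$ set
$$g(x)=\frac1{Cp(x)}\int_0^x(\bar f-f)p=\frac1{Cp(x)}\int_x^\infty(f-\bar f)p .$$
Then $g\ge0$, because $f$ is nondecreasing. On $(0,\infty)$,
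$$Cg'+(w-\delta)g=\bar f-f.\tag{9}$$

We claim that, almost everywhere on $(0,\infty)$,
$$g\le\frac{Kx}\delta,\qquad|g'|\le\frac K\delta,\qquad|g''|\le\frac Kn+\frac K{\delta x}1_{\{x\le n\}}.\tag{10}$$
Since $C-r_m(x)\ge C(x)\ge a\min(x,n)$, we have $0\le w\le bC/(ax)$ and $|w'|\le Kn/x^2$. Integrating $(xp)'$ gives $\mathbb E\xi\le(1+b/a)D$. So $|f(x)-\bar f|\le|x|+KD$. Moreover,
$$p(y)\le e\,p(x)\quad(0<y\le x\le D),\qquad p(x+t)\le(1+t/D)^{b/a}e^{-t/D}p(x)\quad(x\ge D,\ t\ge0).$$
The two formulas for $g$ now give the first bound in (10).

For $x\le D$, equation (9) gives the second bound. For $x\ge D$, differentiate (9) to get
$$C(pg')'=-p\,(f'+w'g).$$
Here $|f'+w'g|\le K$, and $pg'\to0$ at infinity. Integrating from $x$ to $\infty$ gives $|g'|\le KD/C=K/\delta$. The differentiated equation then gives the third bound.

We now prove that every competitor satisfies
$$\mathbb E_\pi f(X)-\bar f=\mathbb E_\pi[g(X)(W-w(X));\,X\ge1]+O(s),\tag{11}$$
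provided that $\mathbb E_\pi N<\infty$ or $f$ is bounded above. In the latter case $g$ is bounded.

Let $H(x)-H(x-1)=g(x)$ on the integers. In both cases $\mathbb E_\pi\mathcal GH(X)=0$, and
$$\mathcal GH(X)=\Lambda[g(X+1)-g(X)]+(W-\delta)g(X).$$
For $X\ge1$, (9) and (10) show that this equals
$$\bar f-f(X)+g(X)(W-w(X))+O\Big(1+\frac n{\delta X}1_{\{X\le n\}}\Big).$$
By Lemma 5,
$$\mathbb E_\pi[n/X;\,1\le X\le n]\le K\delta\log n,\tag{12}$$
so the error term has mean $O(\log n)$.

For $X\le0$ we have $|\mathcal GH|\le KD1_{\{X=0\}}$ and $|f(X)-\bar f|\le I+KD$. Also
$$\mathbb P_\pi(X\le0)\le(s+1)\delta/C+\mathbb P_\pi(I>s)\le K\delta/s .$$
So this region contributes $O(s)$, which proves (11).

To estimate the right side of (11), choose a smooth cutoff $0\le\zeta\le1$ that vanishes outside $[s,65n]$ and equals $1$ on $[2s,64n]$. We may take $|\zeta'|\le K/s$ and $|\zeta''|\le K/s^2$.

Consider first the part weighted by $1-\zeta$. On $\{1\le X\le2s\}$ we have $|g(W-w)|\le K(sW+n)/\delta$, which contributes $O(s)$ by Lemma 5. On $\{X\ge64n\}$ the contribution is nonnegative, and under SA-JSQ it is $O(1)$ by Lemma 10(iii).

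The remaining part is
$$\zeta g\,(W-w)=\sum_md_m\frac{\zeta g}{C-r_m}\,\Xi_m .$$
Smooth the denominator by setting
$$\tilde r_m(x)=\frac1s\int_x^{x+s}r_m(y)\,dy,\qquad\varphi_m=\frac{\delta\zeta g}{C-\tilde r_m}.$$
On $[s,65n]$ we have $C-\tilde r_m\ge cx$, $|\tilde r_m'|\le b$ and $|\tilde r_m''|\le2b/s$. By (10) and the quotient rule, $\varphi_m/K$ satisfies the hypotheses of Lemma 11. Since $0\le r_m-\tilde r_m\le bs$,
$$\Big|\frac{\zeta g}{C-r_m}-\frac{\varphi_m}\delta\Big|\,|\Xi_m|\le\frac{Ks}\delta\Big(I+\frac nX1_{\{1\le X\le n\}}\Big).$$
By Lemma 5 and (12), the right side has mean $O(s\log n)$.

Apply Lemma 11 to each $\varphi_m/K$ and sum with the weights $d_m$. This gives
$$\mathbb Ef(X)-Ks\log n\le\mathbb Ef(\xi)\le\mathbb E_\pi f(X)+Ks\log n.\tag{13}$$
If $\mathbb E_\pi N=\infty$, apply the right inequality to $\min(f,t)$ and let $t\to\infty$.

Inequality (13) proves the bound on $\mathrm{Gap}^*$ for $S=N$. It also proves it for $S=Q$, because $Q-X=I$ has mean at most $\delta/a$.

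SA-JSQ is itself a competitor, and every 1-Lipschitz function is a difference of two nondecreasing 1-Lipschitz functions. So (13) also gives the Wasserstein bound.

### 6.4 The case $\delta>\sqrt n$

By Lemma 6(iii) and the case $\delta=\sqrt n$, we have $\mathbb EQ\le K\sqrt n\log n$. This settles $S=Q$.

For $S=N$, let $N_0$ be the stationary birth–death chain with birth rate $\Lambda$ and death rate $C(k)$ in state $k$. Since $C-W\le C(N)$, equation (2) shows that $\mathbb P_\pi(N=k)/\mathbb P(N_0=k)$ is nondecreasing in $k$. Hence $N_0\le_{\rm st}N$ for every competitor, and it suffices to bound $\mathbb EN-\mathbb EN_0$.

Let $m\ge0$ be the largest index with $C_m\le(\Lambda-\sqrt n)^+$. By concavity, $\Lambda=\mathbb EC(N_0)\le C(\mathbb EN_0)$, so $\mathbb EN_0\ge m$.

Under SA-JSQ, Lemma 6(ii) gives $\mathbb EI_m\le b\sqrt n$. So servers $m+1,\dots,n$ have total throughput at most $\Lambda-C_m+b\,\mathbb EI_m\le K\sqrt n$. On average, therefore, at most $K\sqrt n$ of them are busy. Thus $\mathbb EN\le m+K\sqrt n+\mathbb EQ$, which completes the proof of Theorem 2. ∎

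## 7. Limit laws and sharpness

**Proof of Corollary 3.** The bound on $\mathrm{Gap}^*$ follows from Theorem 1(b) for $\alpha\le1/2$ and from Theorem 2 for $\alpha>1/2$. The bound on $\mathrm{Gap}$ is Theorem 1(a).

Let $\alpha>1/2$. By Theorem 2 and Lemma 5, it suffices to find the limit of $\xi/D$, where $D=C/\delta\sim n^\alpha/\beta$. The density of $\xi/D$ is proportional to
$$\exp\Big(-t+\int_1^t\frac{w(Dy)}\delta\,dy\Big),\qquad\text{where}\quad 0\le\frac{w(Dy)}\delta\le\frac b{ay}.$$
This expression is dominated by $e^{-t}\max(1,t^{b/a})$. The integrand converges pointwise in each regime.

- If $\alpha<1$, then $\delta\to\infty$ and $Dy=o(n)$. The terms $m<n$ of $w$ sum to $O(1)$, and the term $m=n$ is $v_M(C-v_1Dy)/(v_1Dy)$. So $w(Dy)/\delta\to v_M/(v_1y)$.
- If $\alpha=1$, then $w(Dy)/\delta\to\bar w(y/\beta)/\beta$.
- If $\alpha>1$, then $w(Dy)=0$ for all large $n$.

Dominated convergence gives the stated laws and the convergence of their means. ∎

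**Proof of Proposition 4.** As a competitor, run JSQ on the fast servers only. This is a system of $m$ unit-speed servers with $\delta=\sqrt m$. In that system, the test functions $X(X+1)/2$ and $I(I+1)/2$ give
$$\delta\,\mathbb EQ=\Lambda-\operatorname{Var}I+\mathbb E[QI],\qquad\mathbb E[Y(I+1)]=\Lambda-\operatorname{Var}I .$$
Lemma 7 with $L=m$ gives $\mathbb E[(Q-Y)I]=o(1)$. So the competitor has $\mathbb E_\pi N\le\Lambda+2\sqrt m+o(1)$.

Now consider SA-JSQ on all $2m$ servers, and let $\Theta$ be the throughput of the slow pool. Counting busy servers, and then arrivals sent to idle slow servers, gives
$$\mathbb EN\ge\Lambda+(1/a-1)\Theta,\qquad\Theta\ge\Lambda\,[\mathbb P(I_m=0)-\mathbb P(I=0)].$$

Flow balance gives $\Lambda\mathbb P(I_m=l+1)\le(m-l)\mathbb P(I_m=l)$. Hence
$$\mathbb P(I_m=l)\le\mathbb P(I_m=0)\exp\Big(\frac{l\sqrt m-l(l-1)/2}\Lambda\Big).$$
Summing over $l$ shows that $\Lambda\mathbb P(I_m=0)\ge c_0\sqrt m$ for an absolute constant $c_0>0$.

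Next take $L=\lfloor am/2\rfloor$. Outside $\mathcal O$ we have $R\ge\Lambda$ whenever $I\le L$. So flow balance gives
$$\mathbb P(I=l+1)\ge\mathbb P(I=l)-\mathbb P(I=l,\ \mathcal O)\qquad(l\le L).$$
Thus $\mathbb P(I=0)\le1/L+\mathbb P(\mathcal O)$. By Lemma 7, $\Lambda\mathbb P(I=0)=O(1)$ for fixed $a$. Altogether,
$$\mathrm{Gap}\ge\big((1/a-1)c_0-2\big)\sqrt m-O(1),$$
which proves the proposition for small $a$. ∎
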